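# Imaginaries in Free and Hyperbolic Groups: Independent Models instead of Envelopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a shorter proof that free and torsion-free hyperbolic groups weakly eliminate imaginaries once sorts are added for conjugacy classes and generalized double cosets. We show that existential formulas about two independent models have their witnesses in the group that these models generate, and we separate the variables by counting tracks.

Sela proved quantifier elimination for free and torsion-free hyperbolic groups in [Se5] and [Se7], and stability in [Se8]. In [Se9] he classified the definable equivalence relations of these groups. Versions of that classification are used in the study of their interpretable groups and fields ([PPST], [Sk]). Our purpose is to prove it in the following form.

Let $\Gamma$ be a non-elementary torsion-free hyperbolic group, possibly free, and let $E$ be a definable equivalence relation on $\Gamma^m$. There is a definable multi-function
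$$f:\Gamma^m\to\Gamma^s\times R_1\times\dots\times R_t$$
such that:

1. each $R_i$ is a sort of conjugacy classes, generalized double cosets, or generalized conjugated double cosets;
2. the values of $f$ are non-empty finite sets of one size;
3. equivalent tuples have the same value;
4. inequivalent tuples have disjoint values;
5. if $E$ is coefficient-free, $f$ may be taken coefficient-free, with values of bounded size in a finite disjoint union of such products.

Our sorts differ from those printed in [Se9] in one respect: the entries that are twisted in a generalized double coset may be centralizers as well as elements. We do not prove the theorem without such entries, and we believe that they are needed (remark 2.2).

The proof in [Se9] constructs envelopes and uniformization limit groups by repeated runs of the sieve procedure. We use the sieve only through the statements of two earlier theorems: quantifier elimination in the form of [KM], and stability together with the equationality of Diophantine sets [Se8]. We need no graded resolutions, test sequences, or bounds on rigid solutions.

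Several ideas are borrowed. Separation of variables is the strategy of [Se9]. Formal solutions go back to Merzlyakov [Me] and [Se2]. Covering a solution by translates of its parameters, and comparing many solutions along a common arc, come from [Se3]. Tracks are Dunwoody's [Du], transverse coverings are Guirardel's [Gu], and the passage from stationarity to weak elimination is standard stability theory.

Section 1 collects the tools, and section 2 defines the sorts. Section 3 describes the group generated by two independent models, and section 4 finds witnesses in it. Section 5 separates the variables, and section 6 proves the theorem.

## §1. Diophantine Sets and Frames

Let $\mathbb M$ be a monster model of the structure on $\Gamma\cup\mathbb Z$ in which every relation and function is named. Objects definable in this structure are called *internal*. So we have word length $|g|$, translation length $\|g\|$, internal powers, shortest elements of internal sets, and internal elements of finitely generated (f.g.) groups of automorphisms. Types, models, algebraic closure, independence ($\perp$) and $\mathrm{Aut}(\mathbb M)$ always refer to the pure group.

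We write $s\lesssim t$ if $s\le nt$ for some standard $n$, and $s\ll t$ if $ns<t$ for all standard $n$. We write $s\approx t$ if $s\lesssim t\lesssim s$.

A *centralizer* is a subgroup $C=C(\gamma)$ with $\gamma\ne1$. It is abelian and malnormal, and consists of the internal powers of a *root*. If a model $S$ meets $C$ non-trivially, then $C/(C\cap S)$ is torsion-free and divisible.

For infinite $\lambda$, the points at distance $\lesssim\lambda$ from a base point, with the metric divided by $\lambda$, form an $\mathbb R$-tree $Y_\lambda$. Elements that fix a common arc of $Y_\lambda$ commute [RW].

A formula is *Diophantine* if it is positive existential. It is *special* if it has the form $\exists X\,(\Sigma(X,p)=1\wedge\neg D(X,p))$, with $\Sigma$ a finite system of equations and $D$ Diophantine.

**Theorem 1.1** ([KM], based on [Se5], [Se7]). *Every formula is equivalent to a Boolean combination of special formulas with constants from $\Gamma$.*

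**Theorem 1.2** ([Se8]). *The theory of $\Gamma$ is stable. For each Diophantine $D(x,y)$ there is a bound on the length of strictly decreasing chains of intersections of instances $D(x,y_i)$.*

**Lemma 1.3.** *Let $D$ be Diophantine and $N$ a model.*

1. *If $S$ is $N$-definable, then $\bigcap_{y\in S}D(x,y)$ is the intersection over finitely many $y\in S(N)$.*
2. *For each tuple $l$ there is a Diophantine $D'$ over $N$ such that $D(l,r)\leftrightarrow D'(r)$ whenever $r\perp_N l$.*
3. *If $D(c^n)$ holds for all large standard $n$, it holds for all internal $n$. Here $D$ may have parameters.*

*Proof:* (1) follows from the chain condition, since $N$ is a model.

For (2), the chain condition shows that the $D$-definition of $\mathrm{tp}(l/N)$ is a finite conjunction of instances $D(l_i,r)$ along a Morley sequence. It is $N$-definable, so the $l_i$ may be taken in $N$.

For (3), the sets $S_k=\{z: D(zc^i),\ 0\le i\le k\}$ satisfy $S_k=S_{k+1}$ for some $k$, that is, $S_kc\subset S_k$. Apply internal induction, and then do the same with $c^{-1}$. ∎

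We also use the following standard facts, and the Rips machine and shortening argument ([BF], [Gu], [RS], [RW]).

**Theorem 1.4.** *Let $G<\mathbb M$ be f.g.*

1. ([Se7], [RW]) *Every system of equations in finitely many variables is equivalent to a finite subsystem. Hence chains of proper epimorphisms of f.g. subgroups of $\mathbb M$ terminate. The abelian subgroups of $G$ are f.g., of bounded rank.*
2. ([GL], 9.5) *If $G$ is freely indecomposable relative to a family $\mathcal H$, it has a 2-acylindrical abelian JSJ tree relative to $\mathcal H$, compatible with every abelian splitting relative to $\mathcal H$. Its flexible vertices are abelian or surfaces. Its number of edges and the complexity of its surfaces are bounded in terms of $G$ alone* [We].
3. ([Du]) *Let the fundamental group of a finite 2-complex $\mathcal X$ act on a simplicial tree. Pulling back the midpoints of edges gives tracks that cut $\mathcal X$ into a graph of f.g. elliptic groups. All but at most $\delta(\mathcal X)$ of the pieces are products of a track with an interval.*

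The modular group $\mathrm{Mod}(G;\mathcal H)$ is read off the tree in (2). It is generated by Dehn twists about edges, mapping classes of surface vertices, and automorphisms of abelian vertex groups that fix the incident edge groups and the members of $\mathcal H$ in them. Each of its elements is a product of boundedly many of these *moves*. The *length* of an embedding of $G$ is the least total displacement of fixed generators at a base point.

**Lemma 1.5.** *Let $V<\mathbb M$ be f.g. and freely indecomposable relative to a finite family $\mathcal Q$ of f.g. subgroups. Suppose that the inclusion is shortest in its internal $\mathrm{Mod}(V;\mathcal Q)$-orbit, and has infinite length $\lambda$. Then every segment of the minimal $V$-subtree of $Y_\lambda$ is covered by finitely many translates of axes of hyperbolic elements of members of $\mathcal Q$.*

*Proof:* Apply the main theorem of [Gu] to the Grushko factors of $V$. It shows that $V$ is finitely presented relative to finitely many f.g. elliptic subgroups. So the action is resolved by a band complex with fundamental group $V$, finite apart from those subgroups.

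We include in this complex a loop for each generator, mapped isometrically. We also include a subcomplex carrying each $Q\in\mathcal Q$, mapped into the minimal subtree of $Q$ (a point, if $Q$ is elliptic). The complex is a finite union of minimal components and families of compact leaves. Subdivide the families at the ends of the subcomplexes.

Suppose that every component crossed by a generator meets a subcomplex in an interval. Then finitely many translates of these intervals cover the generators, since leaves are dense in minimal components, and we are done.

Otherwise some component is crossed by a generator and by no subcomplex. It defines a splitting relative to $\mathcal Q$. This splitting is non-trivial, or else moving the base point would shorten the generators. If the component is thin, or has compact leaves with trivial group, we get a free splitting relative to $\mathcal Q$, which is excluded. In the other cases it is a surface, is axial, or has compact leaves with non-trivial abelian group. The shortening argument then gives an internal modular automorphism that reduces the length by a definite fraction of $\lambda$, a contradiction. ∎

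For free groups the next lemma is theorem 1.3 of [Se3]. We include a proof that covers every $\Gamma$.

**Lemma 1.6.** *No f.g. $G<\mathbb M$ contains a sequence $h_1,h_2,\dots$ with $\|h_{k+1}\|\ll\|h_k\|$ for all $k$.*

*Proof:* Take a counterexample no proper quotient of which is a counterexample. Let $\mathcal H_k=\{h_j:j\ge k\}$. Then $G$ is freely indecomposable relative to $\mathcal H_k$, since otherwise a proper free factor contains conjugates of infinitely many $h_j$.

Shorten the inclusion by $\mathrm{Mod}(G;\mathcal H_k)$. This preserves $\|h_j\|$ for $j\ge k$, so the result is still injective. By the shortening argument, $\mathcal H_k$ is not elliptic in the resulting $\mathbb R$-tree. So $h_k$ is hyperbolic there and $\mathcal H_{k+1}$ is elliptic. By [Gu], we get a one-edge splitting $T_k$ relative to $\mathcal H_{k+1}$, over a root-closed abelian group, in which $h_k$ is hyperbolic.

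Each of $T_1,\dots,T_n$ is compatible with the JSJ tree relative to $\mathcal H_{n+1}$. So it is given by an edge, by a curve on a surface, or at an abelian vertex by an invariant partition of the incident edges with root-closed stabilizers. The element $h_k$ is hyperbolic in $T_k$ and elliptic in the earlier splittings. So $T_k$ uses a new edge, enlarges the subsurface filled by the earlier curves, or strictly refines the earlier partitions. By theorem 1.4 this bounds $n$, a contradiction. ∎

**Frames.** Let $K=\mathrm{acl}^{eq}(K)$, let $a\perp_K b$, and let $x$ be a tuple. Take independent Morley sequences $(a_i)$ and $(b_j)$ over $K$, indexed by $\mathbb Q$. Take copies $x_{ij}$ of $x$ over $(a_i,b_j)$, each independent of the rest over $Ka_ib_j$.

By Ramsey's theorem and compactness, we may assume that rows and columns are mutually indiscernible in the full structure, over an $\aleph_1$-saturated elementary substructure $N_0$ with $K\subset N_0^{eq}$. This keeps the type of each triple, and the independence of the diagonal triples, over $K$. After a group automorphism over $K$, we have $(a_0,b_0,x_{00})=(a,b,x)$.

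Take internal definable closures over $N_0$. Let $\Omega$ be the closure of all the entries, $A$ that of the entries off column $0$, $B$ that of the entries off row $0$, and $N$ that of the entries off both. We call $(N,A,B,\Omega)$ a *frame* over $K$. It has $a\in A$, $b\in B$ and $x\in\Omega$.

In any finite tuple from $\Omega$ we may replace row $0$ by a row $\epsilon$ close enough to $0$. This *row shift* preserves all internal statements and fixes $B$. It maps $\Omega$ into $B$, and $A$ into $N$. The *column shift* is symmetric. In particular $A\perp_N B$. Also $(a,b,x)\perp_K N$, because the diagonal near $0$ is a Morley sequence over $K$ that is indiscernible over any given finite part of $N$.

## §2. The Basic Imaginaries

The new sorts consist of tuples taken modulo linear twisting along one centralizer. A *monomial* is a map $\chi(z)=z_1^{n_1}\cdots z_d^{n_d}$.

**Definition 2.1.** Fix monomials $\chi_i,\chi_i'$ for $1\le i\le m$. Consider data $(C;u_1,\dots,u_m)$, where $C$ is a centralizer. Each $u_i$ is an element or, if $\chi_i'=\chi_i^{-1}$, may be a centralizer. Identify data related by
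$$C\mapsto gCg^{-1},\qquad u_i\mapsto g\,\chi_i(z)\,u_i\,\chi_i'(z)\,g^{-1},\qquad z\in C^d .$$
With $g=1$ the classes are *generalized double cosets*. With $g$ arbitrary they are *generalized conjugated double cosets*; trivial monomials then give conjugacy classes. These classes and the group elements are the *basic imaginaries*.

**Remark 2.2.** When all the $u_i$ are elements, these are the simplest cases (one centralizer, one block) of definitions 2.7 and 2.9 in [Se9]. Those definitions allow several centralizers, but keep them fixed up to a simultaneous conjugation. We also allow them to be twisted. An example, for a fixed $c\neq1$, is
$$(y_1,y_2)\sim(y_1',y_2')\iff\exists z\in C(c)\quad [zy_1z^{-1},y_1']=[z^{-1}y_2z,y_2']=1 .$$
We expect that the printed sorts cannot code this relation, but we do not prove that. Nothing below depends on it.

## §3. Independent Models

Fix a frame. In this section and the next, cosets and centralizers are taken in $\Omega$. For $S=A,B,N$, let $S^+$ be generated by $S$ and the centralizers of its non-trivial elements. Let $P=\langle A^+,B^+\rangle$. We show that $P$ is an amalgam, and that translates of $P$ cannot overlap at any scale.

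A *piece* is a coset $gA$, a coset $gB$, or a *line*. A line is a centralizer that meets some $gAg^{-1}$ or $gBg^{-1}$ non-trivially, and it is then *adjacent* to $gA$ or $gB$. Cosets $gA$ and $g'B$ are adjacent if they meet; their intersection is then a coset of $N$. Let $\mathcal K$ be the resulting graph, with its triangles filled in.

In $Y_\lambda$, the *trace* of a coset is the set of points that its elements represent. It is a subtree, because $N_0$ approximates every real ratio. The trace of a line whose root has translation length $\ll\lambda$ is the fixed set of that root.

Everything in this section and in theorem 4.1 also holds with the pair $(A,B)$ replaced by a single $S\in\{A,B,N\}$, and $P$ by $S^+$. One then uses the shift that fixes $S$; for $N$, both indices are shifted.

**Lemma 3.1.**

1. *If the traces of two distinct pieces share an arc $J$, then the pieces are adjacent, or both are adjacent to a line whose trace contains $J$.*
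2. *Two cosets adjacent to two common lines are equal or adjacent.*

*Proof:* (1) Suppose first that some $c\ne1$ fixes $J$. Let $J$ lie in the trace of a coset of $A$. After a translation, its ends are $1$ and $\alpha\in A$, and $|c|,|\alpha^{-1}c\alpha|\ll|\alpha|$. The column shift $\rho(c)\in A$ satisfies the same inequalities, so it commutes with $c$. Thus $C(c)$ is adjacent to the coset. The same holds for $B$, and any line with $J$ in its trace equals $C(c)$.

Now suppose that $J$ has trivial stabilizer and lies in the traces of $A$ and $kA$. We may assume that $|k|,|\alpha^{-1}k\alpha'|\ll|\alpha|$ with $\alpha,\alpha'\in A$. Then $\rho(k)k^{-1}$ fixes $J$, so $k=\rho(k)\in A$.

For $A$ and $kB$, let $\rho$ be the row shift and put $k'=k\rho(k)^{-1}$. The trace of $k'A$ contains $J$, so $k'\in A$ by the previous case. Also $k'\in kB$.

(2) is the same argument, with "fixes $J$" replaced by "commutes with the roots of both lines". ∎

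Elements of $A$ that are conjugate in $\Omega$ are conjugate in $A$. If an element of $A$ is conjugate into $B$, it is conjugate to its row shift, which lies in $N$. It follows that $P$ is the stabilizer of the component of $A$ in $\mathcal K$. So every piece has a *label* $gP$, and by lemma 3.1 pieces whose traces share an arc have the same label.

It also follows that the action of $P$ on its component has a strict fundamental domain. This consists of $A$, $B$, and one line from each conjugacy class, chosen to meet $N$ when possible.

The next lemma lets us choose base points economically.

**Lemma 3.2.** *Given finitely many $u\in A\cup B$, each with two indices $s,t$, the cost $1+\max|n_s^{-1}un_t|$ attains its minimum over tuples $n$ from $N$, up to a bounded factor.*

*Proof:* Write $u(i)$ for $u$ with the index $0$ shifted to $i$. Suppose that the term of $u$ costs at most $\mu$ for $n$ at three indices $i_1,i_2,i_3$, and for $n'$ at these and at a fourth index $i_4$. We claim that it costs $\lesssim\mu$ for $n$ at $i_4$.

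Put $v_k=u(i_1)^{-1}u(i_k)$. We must show that $v_4$ moves $n_t$ by $\lesssim\mu$. This is clear if $u$ is constant or if $d(n_t,n_t')\lesssim\mu$. Otherwise $v_2$ and $v_3$ almost fix a long segment, so they commute. By indiscernibility $v_2\ne1$ commutes with $v_4$. They then have a common axis, and
$$d(n_t,v_4n_t)\lesssim d(n_t,v_2n_t)+d(n_t',v_4n_t')\lesssim\mu .$$

For finite sets $I,J$ of indices near $0$, let $F(I,J)$ be the least cost over $n\in\Omega$, where the elements of $A$ are shifted to all $i\in I$ and those of $B$ to all $j\in J$. By the claim, $F(I,J)$ is comparable to its maximum over windows of four consecutive indices in each set. By indiscernibility, moving a window one step changes $F$ in a fixed direction. After reversing the orders if necessary, $F(I,J)$ is therefore comparable to its value on the first four indices of $I$ and of $J$.

Fix triples $I_0,J_0$ of positive indices, and an internally chosen minimizer $n$ for $F(I_0,J_0)$. It lies in $N$, and by the claim its cost is $\lesssim F(I_0\cup0,J_0\cup0)$.

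Let $n'\in N$ have cost $\mu$. On one side of $0$, small row shifts do not increase its cost, and likewise for columns. Choose triples $I',J'$ on these sides, nearer to $0$ than $I_0,J_0$. Then
$$F(I_0\cup0,J_0\cup0)\le F(I'\cup0\cup I_0,\,J'\cup0\cup J_0)\approx F(I'\cup0,J'\cup0)\le\mu .\qquad∎$$

**Theorem 3.3.**

1. *$P$ is the colimit of the stabilizers in the fundamental domain. Thus $S^+$ is obtained from $S$ by amalgamating one line $C$ from each conjugacy class along $C\cap S$, and $P=A^+*_{N^+}B^+$.*
2. *Let $h\in P\setminus1$. If $\|h\|$ is finite, $h$ is conjugate in $P$ into $\Gamma$. Otherwise, for some base point, the axis of $h$ in $Y_{\|h\|}$ is a locally finite union of arcs in traces of pieces labelled $P$.*

*Proof:* For (1) it suffices to show that the component of $A$ is simply connected ([BH], II.12). So consider either a non-contractible cycle, putting $h=1$, or an $h$-periodic path $\Pi_k$ in this component. Choose it with the fewest cosets in a period, and then the fewest lines. If $h\neq1$ fixes a piece, (2) follows by taking a shortest conjugate in $A$ or $B$, of $h$ or of its root. So assume that it does not.

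Lemma 3.1 gives *shortcuts*. Suppose that the traces of two non-consecutive pieces share an arc $J$. If the stretch between them contains a coset, it can be replaced by at most one line. If it is a single line whose trace does not contain $J$, it can be deleted.

Choose, equivariantly, a base point in the intersection of any two consecutive cosets, and one in each coset that lies between two lines. Let $\mu_0$ be the maximum of $1$, the distances between two base points of one coset, and the displacements of the root of a line at the base points of its neighbours. By lemma 3.2 and internal minimization, we may take $\mu_0$ minimal up to a bounded factor. Let $\mu$ be the maximum of $\mu_0$ and the distances between base points on the two sides of a line.

If $\mu$ is finite, the base points differ by elements of $\Gamma\subset N$. Then only one coset of $A$ and one of $B$ occur, so $h$ fixes a piece or the cycle is contractible. Hence $\mu$ is infinite, and we work in $Y_\mu$. Every root has translation length $\ll\mu$. Otherwise the traces of both neighbours of its line contain its axis, and lemma 3.1 lets us delete the line.

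Suppose that $\mu\gg\mu_0$. The path through the base points then consists of segments on lines. Successive segments lie on distinct lines, by minimality, so they do not overlap. The path is therefore a geodesic. This excludes a cycle and proves (2).

Now let $\mu\approx\mu_0$. If $h$ is hyperbolic in $Y_\mu$, the path covers its axis and (2) holds. So suppose that $h$ fixes a point $y_0$. For a line $\Pi_k$, let $T_k$ be its trace. For a coset, let $T_k$ be the hull of its base points and their projections to the neighbouring lines. Consecutive $T_k$ meet. We claim that all $T_k$ contain a common point fixed by $h$.

For a cycle, if they do not, two of them are disjoint. Both sides of the cycle cover the bridge between these two. This gives a shortcut that splits the cycle into two cheaper cycles, a contradiction.

For a periodic path, suppose that some $T_k$ misses $y_0$. Take one farthest from $y_0$, with nearest point $w$. Take the maximal run of consecutive pieces around it with nearest point $w$. If the run is the whole path, $w$ is the required point. Otherwise the two pieces bounding the run share an arc of $[y_0,w]$, and shortcutting all translates of the run gives a cheaper path. The claim follows.

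A point in the traces of both $A$ and $B$ is represented by an element of $N$: if $|\alpha^{-1}\beta|\ll|\alpha|$, replace $\beta$ by its column shift. So all base points can be moved to the common point. This makes $\mu_0\ll\mu$, contrary to minimality. ∎

Call a subgroup *formal* if it stabilizes a label $gP$.

**Corollary 3.4.** *Let a f.g. group $Q\ne1$ stabilize $gP$ and $g'P$. For every $h\in Q\setminus1$ there is an internal $n$ with $g'P=h^ngP$. If $Q$ is non-abelian, $gP=g'P$.*

*Proof:* Theorem 3.3(2) gives base points near the axis of $h$ for both labels. An internal power of $h$ brings them within distance $\lesssim\|h\|$ of each other. Then the labels agree by lemma 3.1, or, if $\|h\|$ is finite, because $\Gamma\subset P$.

Let $Q$ be non-abelian and $g=1$. Choose $h$ with $\|h\|$ comparable to the length of $Q$. Suppose that $g'P=zP$ with $z=h^n\notin P$, so that $n$ is infinite. Take $q\in Q$ not commuting with $h$. In $Y_{\|z\|}$, the element $q\cdot z^{-1}qz\in P$ is hyperbolic, and its axis contains an arc fixed by $h$. By theorem 3.3 and the proof of lemma 3.1, $C(h)$ is a line. Its label is stabilized by $C(h)$, so it equals $P$ by the first assertion. Hence $z\in P$, a contradiction. ∎

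## §4. Formal Solutions

We now move arbitrary solutions into $P$, while avoiding a given Diophantine set.

**Theorem 4.1.** *Let $H<G<\Omega$ be f.g., with $H<P$. Let $D$ be a Diophantine set of homomorphisms $G\to\mathbb M$, with any parameters, that does not contain the inclusion. Then some homomorphism $G\to P$ is the identity on $H$ and lies outside $D$.*

A *decomposition* of $G$ is a finite graph $\Delta$ of f.g. subgroups of $G$, with an epimorphism $\pi_1\Delta\to G$ through which every homomorphism $\pi_1\Delta\to\mathbb M$ factors. Endomorphisms of $\pi_1\Delta$ descend to $G$. We always keep $H$ as a vertex group, and normalize moves to fix it. The following lemma is proved after the theorem. It is vacuous when $D$ is empty.

**Lemma 4.2.** *Let $f\notin D$ be injective, and let $\alpha$ be an internal move of a decomposition of $G$. Then $f\alpha\theta\notin D$ for some endomorphism $\theta$ of $G$ that fixes $H$.*

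*Proof of theorem 4.1:* By theorem 1.4(1), we may assume the theorem for proper quotients of $G$. Suppose that $G=G_0*G_1$, with $H<G_0$ and $G_1\neq1$. By lemma 1.3(1) we can map $G_1$ into $N$ and stay outside $D$, and then induction applies to $G_0$. So $G$ is freely indecomposable relative to $H$.

By lemma 4.2 we may apply an internal move to the inclusion, replacing $D$ by $\{g:g\theta\in D\}$. If a move destroys injectivity, induction finishes the proof. So assume that this never happens.

We refine a decomposition in which all edge groups are formal, starting from $H*_HG$. A free product of two subgroups of $\mathbb M$ embeds in $\mathbb M$. So a free splitting of $\pi_1\Delta$ descends to $G$, and has one side with trivial image, which we discard. Thus edge groups are non-trivial, and each vertex group is freely indecomposable relative to its edge groups.

Let $V$ be a vertex group that is not formal, and $\mathcal Q$ its family of edge groups. By boundedly many moves, make $V$ shortest in its $\mathrm{Mod}(V;\mathcal Q)$-orbit. If its length $\lambda$ is finite, it is conjugate into $\Gamma$, and so is formal.

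Otherwise apply lemma 1.5. The axis of a hyperbolic element $h$ of an edge group is covered by traces with a single label. Indeed, we can translate the base point of theorem 3.3(2) by an internal power of $h$. So every segment of the minimal $V$-tree is a finite union of labelled arcs, and by lemma 3.1 the label of an arc is unique.

The maximal subtrees of constant label therefore form a transverse covering. Their stabilizers are formal. Each member of $\mathcal Q$ fixes a point or stabilizes one of these subtrees, since any two of its axes overlap a third. So the skeleton of the covering [Gu] is a splitting of $V$ relative to $\mathcal Q$. Its edge groups are formal, and its vertex groups are formal or elliptic in $Y_\lambda$.

Take a finitely presented cover of $V$ with the same homomorphisms to $\mathbb M$, apply theorem 1.4(3) to its action on the skeleton, and take images. This gives a decomposition of $V$ with the same properties and f.g. groups. Insert it in $\Delta$.

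This process terminates. Otherwise there is a chain $V_1>V_2>\cdots$ of vertex groups, and an element $h_k$ in an edge group of $V_k$ that is hyperbolic at the scale of $V_k$. Moves only conjugate edge groups, so $\|h_{k+1}\|\ll\|h_k\|$ persists at all later stages. By saturation, one homomorphism $G\to\mathbb M$ satisfies all these inequalities. This contradicts lemma 1.6.

Finally all vertex groups are formal. Choose a label for each, taking $P$ for $H$. By corollary 3.4, the labels at the two ends of an edge agree if the edge group is non-abelian. If it is abelian, an internal Dehn twist makes them agree. After these moves $G$ is mapped into $P$. ∎

*Proof of lemma 4.2:* Put $f_1=f\alpha$, and suppose that $f_1\theta\in D$ for all $\theta$. We show that $f\in D$.

For a Dehn twist this is lemma 1.3(3). At an abelian vertex, consider all endomorphisms that fix the edge groups. They are given by arbitrary integer exponents, and we apply lemma 1.3(3) to one exponent at a time.

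It remains to treat a surface. By a *curve* we mean a two-sided simple closed curve that bounds no disc or Möbius band. Twists $\tau_\gamma$ about finitely many curves generate a subgroup $\Theta$ of finite index in the mapping class group [Li], and we may assume that $\alpha$ is an internal element of $\Theta$. A curve that crosses no other gives a central twist, which is treated as above. So assume that each generating curve crosses another curve. We shall find a $\Theta$-invariant Diophantine subset of $D$ that contains $f_1$. By internal induction it then contains $f$.

*A generic point.* Consider Diophantine formulas over a small model that contains $f_1(G)$ and the parameters of $D$. Write $p^+(g)$ for the set of those true of $g$. Let $p_0$ be the set of those true of $f_1\theta$ for all mapping classes $\theta$. By compactness choose $Y:G\to\mathbb M$ with $p^+(Y)$ minimal subject to
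$$p_0\subset p^+(Y)\subset p^+(f_1).$$

For a curve $\gamma$ with $Y(\gamma)\ne1$ and for $z\in C(Y(\gamma))$, let $Y^z$ be $Y$ twisted by $z$ along $\gamma$. By lemma 1.3(3), a Diophantine formula false of $Y$ is false of infinitely many $Y\tau_\gamma^n$. By compactness and minimality, there is a $z$ outside any given small model with $p^+(Y^z)=p^+(Y)$.

Apply theorem 4.1, with empty $D$, to $N^+$ for a frame over a model that contains all the data except $z$. We see that each formula of $p^+(Y)$ has a witness for $Y^z$ in a group $N^+$, where $Y(G)<N$ and $z\notin N$.

By theorem 3.3(1), $\langle N,z\rangle$ retracts onto $N$ with $z\mapsto Y(\gamma)^{\pm1}$. Hence $\ker Y$ is $\Theta$-invariant. The homomorphisms that kill $\ker Y$ form a $\Theta$-invariant variety. It contains $f_1$, and therefore $f$. So $Y$ is injective.

*A witness with the most relations.* By theorem 1.4(1), choose a witness for $Y\in D$ that satisfies a maximal set of equations with $Y$ and the parameters of $D$. Let $L$ be the group that they all generate. Let $D_L$ be the set of homomorphisms of $G$ that extend to $L$ and fix the parameters. Then $D_L\subset D$, and $D_L\in p^+(Y)$, so $f_1\in D_L$.

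For each curve $\gamma$ we get a homomorphism $L\to N^+$ that extends $Y^z$. It is injective: any further relation would give a formula in $p^+(Y^z)=p^+(Y)$, against maximality. So $L$ acts on the Bass–Serre tree of $N^+$, which is acylindrical.

Let $\gamma$ be a generating curve, and use first a curve that crosses it. Since $Y$ is injective, $\gamma$ is hyperbolic in the corresponding tree. So the centralizer of $\gamma$ in $L$ is cyclic.

Now use $\gamma$ itself, and put $C=C(Y(\gamma))$. The cyclic group $L\cap C$ contains $Y(\gamma)$, so it lies in $N$. Hence the edges $(C,N)$ and $(C,zN)$ are in different $L$-orbits. The edge of the splitting along $\gamma$ maps to the path formed by these two edges. So the Dehn twist of $L$ by $\gamma$ about the orbit of $(C,zN)$ restricts to $\tau_\gamma^{\pm1}$ on $G$, and it fixes the parameters. Thus $D_L$ is $\Theta$-invariant. ∎

**Corollary 4.3.** *Let $a\perp_Kb$ satisfy a special formula. In a suitable frame over $K$ it has a witness $X=W(l,r)$, where $W$ is a tuple of words, $l\in A$ and $r\in B$. For some $\nu\in N$, the equations $\Sigma$ follow formally from finitely many relations of three kinds:*

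- *relations between $l$, $a$ and $\nu$;*
- *relations between $r$, $b$ and $\nu$;*
- *relations $[l_i,r_j]=1$, where $l_i$ and $r_j$ commute with one non-trivial entry of $\nu$.*

*Moreover, suppose that $\Sigma$ makes an entry of $X$ commute with a non-trivial entry $\gamma$ of $a$. Then that entry lies in $A$, or has the form $m\,l_ir_j\,m^{-1}$ with $m\in A$ and $l_i,r_j$ commuting with the entry $m^{-1}\gamma m$ of $\nu$.*

*Proof:* Take a frame that contains a witness. Theorem 4.1 gives a witness in $P$. By theorem 3.3(1), $P$ is obtained from the group defined by all relations of the three kinds by enlarging each $C_0=(C\cap A)(C\cap B)$ to the line $C$.

The quotient $C/C_0$ is torsion-free. So the witness and its equations involve only subgroups $C_0\oplus\mathbb Z^d$ of finitely many lines. The basis of $\mathbb Z^d$ may be sent to any elements of $C$ without disturbing $\Sigma$. By lemma 1.3(1) it may be sent into $C\cap A$ or $C\cap B$ with $D$ remaining false. The last assertion holds because the entry lies in the line $C(\gamma)$. ∎

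## §5. Separation of Variables

In corollary 4.3 the two sides communicate through the model $N$. To make them communicate through $K$ alone, we repeat the construction along a long chain of models. A fixed system of equations can use only boundedly many of them.

Fix $K=\mathrm{acl}^{eq}(K)$ and tuples $a\perp_Kb$ that satisfy a special formula, given by $\Sigma$ and $D$. In the next proposition $S^+$ is formed with centralizers in $\mathbb M$.

**Proposition 5.1.** *For every $n$ there are models $M_0\ni a,\ M_1,\dots,M_n\ni b$ and $N_k\subset M_{k-1}\cap M_k$ such that:*

1. *$(a,M_0,\dots,M_{k-1})\perp_K(M_{k+1},\dots,M_n)$ for $0\le k<n$;*
2. *$\Sigma$ has a solution in the abstract amalgam $\mathcal A=M_0^+*_{N_1^+}M_1^+*\cdots*_{N_n^+}M_n^+$ whose image in $\mathbb M$ lies outside $D$;*
3. *an entry of this solution that $\Sigma$ makes commute with a non-trivial entry $\gamma$ of $a$ lies in $C(\gamma)<M_0^+$.*

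*Proof:* The case $n=0$ is trivial. For $n>0$, apply corollary 4.3 and put $M_0=A$, $N_1=N$. Lemma 1.3(2) turns $D(W(l,r))$ into a Diophantine condition $D'(r)$ over $N$. The relations of the second kind, together with $\neg D'$, form a special formula about the pair $N\perp_Kb$. Induction gives models $M_1\supset N,\dots,M_n$ and a solution $r'$ of this formula.

Since $b\perp_NA$, an automorphism over $Nb$ makes all these new data independent of $A$ over $N$. Then (1) follows by transitivity, using $a\perp_KN$. Also $D$ is false at the image of $W(l,r')$.

By (3) for $r'$, the entries in a relation of the third kind lie in one centralizer in $N^+$. So all three kinds of relations hold in $\mathcal A$, which gives (2). The last assertion of corollary 4.3 gives (3). ∎

Let $G$ be the group presented by $\Sigma$, on generators for $X$, $a$ and $b$. If $G=\pi_1\Delta$, a homomorphism of $G$ is given by homomorphisms $f_v$ of the vertex groups and elements $k_e$, with $f_v=k_ef_{v'}k_e^{-1}$ on the group $G_e$ of each edge $e=(v,v')$.

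**Theorem 5.2.** *There are a frame over $K$, a tuple $x\in\Omega$ with $x\perp_KN$, a finite graph of f.g. groups $\Delta$ with $\pi_1\Delta=G$, and a witness $(f_v,k_e)$, with the following properties.*

1. *Each vertex is* left*, with $f_v$ into $A^+$, or* right*, with $f_v$ into $B^+$. An edge with ends of both kinds is called* mixed.
2. *The tuple $a$ lies in a left vertex and $b$ in a right one. They are joined by a* base path*, which has $k_e=1$ and contains one mixed edge.*
3. *On a left edge $k_e\in A^+$, and on a right edge $k_e\in B^+$.*
4. *On a mixed edge, oriented from left to right, $k_e=u_eu_e'^{-1}$ with $u_e\in A^+$ and $u_e'\in B^+$. The group $E_e=u_e^{-1}f_v(G_e)u_e$ lies in $N^+$ and is conjugate into $\langle x\rangle$. On the base path, $u_e=u_e'=1$ and $E_e<\langle x\rangle$.*

*Proof:* Take a presentation complex $\mathcal X$ for $G$ in which $a$ and $b$ are carried by loops at two vertices, joined by an edge that represents $1$. Take $n>\delta(\mathcal X)+1$ in proposition 5.1. Then $G$ acts on the Bass–Serre tree of $\mathcal A$, whose vertices have levels $0,\dots,n$. Map the joining edge to the segment from $M_0^+$ to $M_n^+$, and apply theorem 1.4(3).

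Let the vertices of $\Delta$ be the pieces that are not products, and let its edges be the chains of product pieces. Some level $k$ with $0<k<n$ carries no vertex of $\Delta$. Call a vertex left or right according as its level is below or above $k$. The joining edge gives the base path. Choose a frame for $(a,M_0,\dots,M_{k-1})\perp_K(M_{k+1},\dots,M_n)$, with $x$ containing all elements involved. This gives (1) and (2).

We now change $k_e$ off the base path, one edge at a time, keeping $D$ false. Put $Q=f_v(G_e)$. If $Q=1$, lemma 1.3(1) lets us take $k_e\in N$. Otherwise fix $h\in Q\setminus1$.

For a left edge, corollary 3.4 for $A^+$ gives $k_e\in h^jA^+$, with $j=0$ unless $Q$ is abelian. By lemma 1.3(3) we may replace $j$ by a standard integer. Right edges are treated in the same way.

For a mixed edge, corollary 3.4 gives $k_e=h^jp$ with $p\in P$. The group $Q$ fixes the vertices $A^+$ and $pB^+$ in the tree of $A^+*_{N^+}B^+$. So it fixes edges $uN^+$ and $pu'N^+$, with $u\in A^+$ and $u'\in B^+$. Corollary 3.4 for $N^+$ gives $k_e\in h^{j'}uN^+u'^{-1}$, and again $j'$ may be made standard. On the base path, $Q<A^+\cap B^+=N^+$. ∎

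## §6. Equivalence Relations and their Parameters

The two sides of theorem 5.2 must agree only on the groups $E_e$. We show that this agreement is expressed by basic imaginaries in $K$.

**Theorem 6.1.** *Let $K=\mathrm{acl}^{eq}(K)$, and let $Z$ be the set of basic imaginaries in $K$. Let $a\perp_Kb$ satisfy a coefficient-free special formula $\varphi$, and let $\sigma\in\mathrm{Aut}(\mathbb M/Z)$. Then $\varphi(a,\sigma b)$ holds in each of the following cases:*

1. *$\varphi$ is Diophantine;*
2. *$a\perp_{K'}\sigma b$ for an algebraically closed $K'$ whose set of basic imaginaries is also $Z$.*

*Proof:* Take the witness of theorem 5.2.

*Step 1: coordinates.* Fix a representative $C$ of each conjugacy class of lines of $N$. The vertices of the Bass–Serre tree of $N^+$ are cosets of $N$ and lines. For each $E_e\ne1$ choose an invariant subtree. On the base path, take the hull of the orbit of the vertex $N$, and call that vertex *marked*. Otherwise take the minimal subtree. If $E_e$ is elliptic, this means a line when $E_e$ is abelian and a coset when it is not.

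Let $\Theta$ be the union of the finite quotient graphs. Translate each vertex to $N$ or to a representative $C$. Choose a root vertex in each component, the marked one if present. Up to a conjugation that we absorb in $u_e$ and $u_e'$, the generators of $E_e$ become words, read along loops at the root vertex, in the following data:

- a tuple $\nu_v\in N$ for each coset vertex $v$;
- a tuple $\eta_w\in C$ for each line vertex $w$;
- an element $t_s\in CN$ for each edge $s=(v,w)$.

The *block* $\mathcal B_v$ consists of $\nu_v$ and the lines $t_s^{-1}Ct_s$ of the edges at $v$. If $v$ is marked, it also contains the *point* $1$. The group acts on blocks by conjugation, and on the point by left multiplication.

After enlarging $\nu_v$, every block has trivial stabilizer. Indeed, an unmarked coset vertex is isolated with non-abelian group, or has two distinct neighbouring lines in the subtree.

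As in corollary 4.3, the left data involve only a subgroup $(C\cap A)\oplus\mathbb Z^d$ of each line. Sending the basis to any $y\in C^d$ gives new left data. This fixes the blocks, and replaces $t_s$ and $\eta_w$ by
$$t_s(y)=\chi_s(y)\,t_s^A,\qquad \eta_w(y)=\chi_w(y)\,\eta_w^A,$$
where the $\chi$ are monomials and $t_s^A,\eta_w^A\in A$. On the right we get $t_s'(y')$ and $\eta_w'(y')$ in the same way. Classes of lines that do not occur in $\Theta$ do not affect the groups $E_e$. By lemma 1.3(1) we specialize their bases into $A$ or $B$.

*Step 2: the invariants.* For each representative $C$ occurring in $\Theta$, consider the datum formed by $C$, the blocks $t_s\mathcal B_{v}$ and the tuples $\eta_w$. Here $w$ runs over the line vertices of that class, and $s=(v,w)$ over their edges. Let $\tau_C$ be its class modulo:

- the left and the right monomial twists of step 1;
- for each $w$, the simultaneous action of $C$ on the blocks at $w$;
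- the simultaneous action of the whole group.

This is a generalized conjugated double coset. If a point occurs, we translate it to $1$ and obtain a generalized double coset. For an isolated coset vertex, let $\tau_v$ be the conjugacy class of $\nu_v$, or $\nu_v$ itself if $v$ is marked. Let $\tau$ be the tuple of all these basic imaginaries.

*Step 3: $\tau\in K$.* Taking $y$ in $A$ shows that $\tau\in A^{eq}$. Likewise $\tau\in B^{eq}$, so $\tau\in N^{eq}$. Since $x\perp_KN$, it suffices to show that $\tau\in\mathrm{acl}^{eq}(Kx)$.

Conjugate each $E_e$ back into $\langle x\rangle$. Then $\tau$ is determined by elements of these groups and by lines of their subtrees. Off the base path, each group and its lines matter only up to simultaneous conjugation.

Let $\hat x$ list $x$ and all elements used. Let $(N',\hat x')$ be a conjugate of $(N,\hat x)$ over $\mathrm{acl}^{eq}(Kx)$, independent of it over $Kx$. Then $\hat x\perp_NN'$ and $\hat x'\perp_{N'}N$. Take a frame over $\mathrm{acl}^{eq}(NN')$ containing $\hat x\hat x'$, with smallest model $N''$.

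Elements of $\langle N,\hat x\rangle$ outside $N$ remain outside $N''$. So each subtree embeds in the tree of $N''^+$, with the same lines and stabilizers. The same holds for $N'$. By corollary 3.4 the two resulting subtrees differ by an element that centralizes $E_e$; on the base path they coincide. Hence $\tau$ is definable over $N'\hat x'$ as well as over $N\hat x$, and so lies in $\mathrm{acl}^{eq}(Kx)$.

*Step 4: gluing again.* Apply $\sigma$ to the right data. Consider the following system in unknowns $c=(y,y',g_v,g_w)$, where $y$ has entries in the lines $C$ and $y'$ in the lines $\sigma C$:
$$g_w(\sigma C)g_w^{-1}=C,\qquad g_v(\sigma\nu_v)g_v^{-1}=\nu_v,\qquad g_v=1\ \text{ if $v$ is marked},$$
$$\eta_w(y)=g_w\,(\sigma\eta_w')(y')\,g_w^{-1},\qquad t_s(y)\,g_v=g_w\,(\sigma t_s')(y').$$

It has a solution. Indeed, $\sigma\tau_C=\tau_C$ provides $y$, $y'$ and $g_w$ that satisfy the conditions on $C$ and $\eta_w$, and such that $t_s(y)^{-1}g_w(\sigma t'_s)(y')$ carries $\sigma\mathcal B_v$ to $\mathcal B_v$. Blocks have trivial stabilizer, so this element depends only on $v$, and we call it $g_v$. For isolated $v$, use $\sigma\tau_v=\tau_v$.

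Given a solution $c$, the left and right copies of $E_e$ are conjugate by the element $g$ at the root vertex. On the base path this element is $1$. Inserting these elements between $u_e$ and $u_e'^{-1}$ gives a solution $X(c)$ of $\Sigma$ for $(a,\sigma b)$. It is a word in $c$, a tuple $l\in A$, and $\sigma r$ with $r\in B$. This proves (1). For $\sigma=\mathrm{id}$, the witness that we started with is one of the $X(c)$.

*Step 5: keeping $D$ false.* The $g_v$ are the same in all solutions. Transport $y'$ to $C$ by some $g_w$. Two solutions then differ by a solution of the homogeneous linear system, in a product of the lines $C$. So the solutions form one orbit of a group $\mathbb G$. This group is defined over $N$, does not depend on $\sigma$, and acts by fixed words.

By lemma 1.3(1) there are $\beta_1,\dots,\beta_q\in\mathbb G(N)$ such that, for all values of the variables, $D(X(\beta_ic))$ for $i\le q$ implies $D(X(\beta c))$ for all $\beta\in\mathbb G$. Add the $\beta_i$ to $l$.

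In case (2), compose $\sigma$ with automorphisms over $K'$ so that $l\perp_{K'}\sigma r$, without changing $\mathrm{tp}(a,\sigma b)$. Suppose that $\varphi(a,\sigma b)$ fails. Then $(l,\sigma r)$ satisfies the Diophantine formula

> the system has a solution $c$ with $D(X(\beta_ic))$ for all $i\le q$.

By part (1), applied to $K'$ and $\sigma^{-1}$, so does $(l,r)$. Then for $\sigma=\mathrm{id}$ every $X(c)$ satisfies $D$. This includes our witness, a contradiction. ∎

**Theorem 6.2.** *Let $\Gamma$ be a non-elementary torsion-free hyperbolic group, and $E$ a definable equivalence relation on $\Gamma^m$. There is a definable multi-function with properties (1)–(5) of the introduction, the sorts being those of definition 2.1.*

*Proof:* Let $e$ be an $E$-class in $\mathbb M$. Let $K$ be the algebraic closure of $e$ and the coefficients of $E$. Let $Z$ be the set of basic imaginaries in $K$, and $K'=\mathrm{acl}^{eq}(Z)$. Then $K'\subset K$ has the same basic imaginaries. We claim that $e\in\mathrm{dcl}^{eq}(Z)$.

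By theorem 1.1, $E$ is a Boolean combination of coefficient-free special formulas in its variables and a generating tuple $\bar\gamma$ of $\Gamma$. Take $a$ in the class $e$, and put $\hat a=(a,\bar\gamma)$. Take $b$ in the class $e$ with $b\perp_K\hat a$.

Suppose that $\sigma$ fixes $Z$ and $\hat a\perp_{K'}\sigma b$. Apply theorem 6.1(2) in both directions, exchanging $K$ and $K'$. The pairs $(\hat a,b)$ and $(\hat a,\sigma b)$ satisfy the same special formulas, so $E(a,\sigma b)$ holds.

Now let $\sigma$ be any automorphism fixing $Z$. Choose $\sigma'$ fixing $Z$ with $\sigma'b\perp_{K'}(\hat a,\sigma\hat a)$. The previous paragraph, applied to $\sigma'$ and to $\sigma^{-1}\sigma'$, gives $E(a,\sigma'b)$ and $E(\sigma a,\sigma'b)$. So $\sigma e=e$, which proves the claim.

Thus every class is definable from a finite tuple of basic imaginaries that is algebraic over it. By compactness, finitely many formulas witness this for all classes. They partition the classes into finitely many definable sets. On each set they give a bounded multi-function that is constant on classes and has disjoint values on distinct classes. No coefficients other than those of $E$ are used, which gives (5).

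With constants, we can tag these sets and place all the values in a single product. If the values have size at most $n$, we multiply each value of size $j$ by a fixed set of $n!/j$ constants. This makes the sizes equal, and gives (1)–(4). ∎
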